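\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathrm{H}}
\newcommand\cC{\mathcal{C}}

\title[Level structure and uniformisation]{Level structure and uniformisation for the moduli of smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, quadrics and plane cubics aside, the stack of smooth hypersurfaces with level $N$ structure is a smooth affine scheme over $\ZZ[1/N]$ for every $N\geq 2$. We also compute the \'etale fundamental group of the stack of smooth hypersurfaces over $\ZZ$. It is trivial in odd dimension and has order two in even dimension, except for cubic surfaces, where it is $W(E_6)$. This determines the integers $N$ for which the stack is uniformisable over $\ZZ[1/N]$. We prove the corresponding results for all smooth complete intersections.
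\end{abstract}

\maketitle

\section{Introduction}

Level structures are the usual means of passing from a moduli stack to a scheme. For abelian varieties one needs a level $N\geq 3$, and one has to invert $N$. For any other moduli problem one may ask how small $N$ can be, and whether some different finite \'etale cover would avoid inverting a prime at all. This paper answers both questions for smooth hypersurfaces and, more generally, for smooth complete intersections.

A \emph{type} is a tuple $T=(d_1,\dots,d_c;n)$ with $c,n\geq 1$ and $2\leq d_1\leq\dots\leq d_c$. It records the multidegree and the dimension of a complete intersection in $\PP^{n+c}$. Quadric hypersurfaces have automorphism groups of positive dimension, and \emph{we always exclude the types $(2;n)$}. Our first result concerns the group $\Lin(X)$ of automorphisms of $X$ induced by the ambient projective space.

\begin{theorem}\label{thm:faithful}
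Let $T$ be a type which is neither $(3;1)$ nor $(2,2;n)$ with $n$ odd. Let $X$ be a smooth complete intersection of type $T$ over a field $k$, and let $N\geq 2$ be invertible in $k$. Then $\Lin(X)$ acts faithfully on $\HH^n(X_{\bar k},\ZZ/N\ZZ)$.
\end{theorem}

Javanpeykar and Loughran \cite[Thm.~1.1]{JL} proved that tame automorphisms of hypersurfaces act faithfully on $\ell$-adic cohomology. Chen, Pan and Zhang \cite[Thm.~1.6]{CPZ} proved $\ell$-adic faithfulness for complete intersections, with no tameness hypothesis. We use their theorem. Together with Minkowski's lemma it accounts for $N\geq 3$, so the new case of Theorem \ref{thm:faithful} is $N=2$, where that lemma fails.

Let $\cC_T$ be the stack over $\ZZ$ of smooth complete intersections of type $T$, and let $\cC_T^{[N]}$ be the stack over $\ZZ[1/N]$ of those with a level $N$ structure (see \S\ref{sec:level}). For the types in Theorem \ref{thm:faithful}, we deduce that $\cC_T^{[N]}$ is an algebraic space if and only if $N\geq 2$. For hypersurfaces it is then a smooth affine scheme (Theorem \ref{thm:level}). This gives the exact range in the main result of \cite{JL}, which treats $N\geq 3$ under a further condition meant to exclude wild automorphisms.

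A stack is \emph{uniformisable} if it has a finite \'etale cover by an algebraic space \cite[Def.~6.1]{Noohi}. We replace the sufficient condition of \cite[Thm.~1.2]{JL} by a necessary and sufficient one.

\begin{theorem}\label{thm:unif}
Let $T$ be a type and let $N\geq 1$. The stack $\cC_{T,\ZZ[1/N]}$ is uniformisable if and only if one of the following holds.
\begin{enumerate}
\item $T=(3;2)$, or $T=(2,2;n)$ with $n$ even.
\item $T=(3;1)$ and $3\mid N$.
\item $T=(2,2;n)$ with $n$ odd, and $2\mid N$.
\item $T$ is none of these types and $N\geq 2$.
\end{enumerate}
For hypersurfaces, the cover can then be taken to be a smooth affine scheme.
\end{theorem}

The existence of a cover in (4) already follows from \cite{CPZ}, using level $N^2$. The difficulty is to show that there is no such cover over $\ZZ$, since a finite \'etale cover need not come from cohomology. We do this by finding all the covers.

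\begin{theorem}\label{thm:pi1}
Let $T$ be a type. The \'etale fundamental group of the stack $\cC_T$ over $\ZZ$ is
\[
\pi_1(\cC_T)\cong
\begin{cases}
1 & \text{if $n$ is odd,}\\
W(E_6) & \text{if $T=(3;2)$,}\\
W(D_{n+3}) & \text{if $T=(2,2;n)$ with $n$ even,}\\
\ZZ/2\ZZ & \text{otherwise.}
\end{cases}
\]
In the last case the double cover is given by the determinant of $\HH^n(X,\QQ_\ell(n/2))$.
\end{theorem}

This double cover was studied by Saito \cite{Saito}. For odd $n$, Theorem \ref{thm:pi1} follows from Abhyankar's lemma and Minkowski's theorem, as in the familiar proof that $\PP^1_\ZZ\setminus\{0,1,\infty\}$ is simply connected (cf.~\cite{Ihara}). For even $n$, that argument only bounds the ramification along the discriminant by two. To go further we let $X$ break into two components. Their intersection has odd dimension, so Abhyankar's lemma gives a new relation, and this forces the monodromy near a variety with a cusp to be abelian. We conclude with the connectedness argument which Fulton \cite{Fulton} used for nodal plane curves.

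\begin{con}
Cohomology is \'etale cohomology, or singular cohomology over $\CC$. The empty set has dimension $-1$. A singular point of a system of equations is a common zero at which their differentials are dependent, and the zero scheme is called smooth if there is no such point.
\end{con}

\section{Linear automorphisms act faithfully modulo two}\label{sec:aut}

The cohomology of a smooth complete intersection of dimension $n$ is torsion free. In a degree $j\neq n$ with $0\leq j\leq 2n$, it has rank one if $j$ is even and vanishes if $j$ is odd. We start from the following known result.

\begin{theorem}\label{thm:known}
Let $T$ be as in Theorem \ref{thm:faithful}, let $X$ be a smooth complete intersection of type $T$ over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. Then $\Lin(X)$ is finite and acts faithfully on $\HH^n(X,\QQ_\ell)$.
\end{theorem}

Finiteness is \cite[Thm.~3.1]{Ben}. Faithfulness is \cite[Thm.~1.6(2)]{CPZ} unless the multidegree is $(2,2)$. For that case see \cite[Ch.~3]{Reid} and, in characteristic two, \cite[Thm.~1.6 and \S8]{DD}.

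As in \cite{JL}, we compare $X$ with the fixed locus of an automorphism, but we use Smith theory in place of the trace formula. Let $X=\{F_1=\dots=F_c=0\}$ be a smooth complex complete intersection with a linear involution $\sigma$. Lift $\sigma$ to an involution of $\CC^{n+c+1}$ with eigenspaces $V_\pm$, and choose the $F_i$ to be eigenvectors. Then $X^\sigma=X_+\sqcup X_-$, where $X_\pm=X\cap\PP(V_\pm)$.

The anti-invariant $F_i$ vanish on $V_+$. At a point of $X_+$, the differentials of the invariant $F_i$ vanish on the $(-1)$-eigenspace of the tangent space, so they remain independent on $\PP(V_+)$. Hence $X_+$ is empty or is the smooth complete intersection in $\PP(V_+)$ of the invariant $F_i$. The same holds for $X_-$, with $-\sigma$ in place of $\sigma$. Put $n_\pm=\dim X_\pm$, and choose the lift so that $n_-\leq n_+\leq n-1$. Write $\beta(Y)$ for the sum of the Betti numbers of $Y$.

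\begin{lemma}\label{lem:smith}
Let $\kappa$ be the number of even integers $j$ with $n_+<j<n$. If $\sigma$ acts trivially on $\HH^n(X,\FF_2)$, then
\begin{equation}\label{eq:smith}
\beta(X)\leq \beta(X_+)+\beta(X_-)+4\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Borel spectral sequence for equivariant cohomology with $\FF_2$-coefficients, and invert the generator $u$ of $\HH^1(B\langle\sigma\rangle,\FF_2)$. Since $\sigma$ acts trivially on $\HH^*(X,\FF_2)$, row $j$ of the $E_2$-page is $\HH^j(X,\FF_2)\otimes\FF_2[u^{\pm1}]$. By the localisation theorem \cite[Ch.~VII]{Bredon}, the $E_\infty$-page has rank $\beta(X^\sigma)$. A non-zero differential joins two different rows, so it has rank one and kills an even row $j\neq n$. It therefore suffices to show that at most $2\kappa$ such rows are killed.

Let $h$ be the hyperplane class and let $0\leq 2i\leq n_+$. By the Lefschetz hyperplane theorem, $h^i$ is non-zero in $\HH^{2i}(X_+,\FF_2)$. Choose $\alpha\in\HH^{2n_+-2i}(X_+,\FF_2)$ with $\int_{X_+}h^i\alpha=1$, and let $\iota:X_+\to X$ be the inclusion. Both $h^i$ and $\iota_*\alpha$ lift to equivariant classes, so they are permanent cycles. Their product generates the top row, which receives no differential. Hence neither is ever a boundary, and rows $2i$ and $2n-2i$ survive. Exactly $2\kappa$ even rows other than row $n$ remain.
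\end{proof}

\begin{proposition}\label{prop:inv}
Let $T$ be as in Theorem \ref{thm:faithful}. Every linear involution $\sigma$ of a smooth complex complete intersection $X$ of type $T$ acts non-trivially on $\HH^n(X,\FF_2)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ acts trivially. We first dispose of two special cases.

If $n=1$, then $X$ has genus $g\geq 2$ and very ample canonical bundle. If $\sigma$ has no fixed point, then \eqref{eq:smith} gives $2g+2\leq 4$. Otherwise it gives at least $2g+2$ fixed points, so that $X$ is hyperelliptic. Both are impossible.

Let $T=(2,2;n)$ with $n$ even. The projectors $(1\pm\sigma)/2$ preserve the unimodular lattice $\HH^n(X,\ZZ)$, so its anti-invariant part $L$ is unimodular. Also $L\neq 0$ by Theorem \ref{thm:known}. Now $L$ lies in the primitive lattice, which up to sign is $D_{n+3}\subset\ZZ^{n+3}$ \cite[Ch.~3]{Reid}. Being unimodular, $L$ is an orthogonal summand of $\ZZ^{n+3}$, so it contains a vector of norm one. But $D_{n+3}$ is even.

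In the remaining cases we contradict \eqref{eq:smith} numerically. Let $\beta_j=j+1+v_j$ be the total Betti number of a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension $j$, with $\beta_{-1}=v_{-1}=0$. We have $v_j\geq0$, and the Euler characteristics $\chi_j=j+1+(-1)^jv_j$ satisfy the standard formula
\[
\sum_{j\geq 0}\chi_jz^j=\frac{1}{(1-z)^2}\prod_{i=1}^c\frac{d_i}{1+(d_i-1)z}.
\]
Let $\beta'_j$ and $v_j'$ be the corresponding numbers after one degree $d$ is deleted from the multidegree. The formula gives
\begin{equation}\label{eq:rec}
v_j=(d-1)\bigl(v_{j-1}+(-1)^j\bigr)+d\,v_j' \qquad (j\geq 0).
\end{equation}
In particular $v_j\geq 1$ for even $j$, so the first term is never negative. It follows that $\beta_j\geq\beta_j'$ and $\beta_j\geq\beta_{j-1}$. Hence $\beta(X_\pm)\leq\beta_{n_\pm}$.

\emph{Case 1: $n\geq 2$ and $d_c\geq 3$.} Here $v_j\geq 2(v_{j-1}+(-1)^j)$. Thus $v_0,v_1\geq 2$, and
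\[
v_j\geq 2^j+2,\qquad v_j\geq 4v_{j-2}-2(-1)^j\qquad (j\geq 2).
\]
If $n_+=-1$, then $4\kappa\leq 2(n+1)<\beta_n$, contrary to \eqref{eq:smith}. If $0\leq n_+\leq n-2$, then $\kappa\leq\lfloor(n-1)/2\rfloor$ and
\[
\beta(X)-\beta(X^\sigma)\geq\beta_n-2\beta_{n-2}\geq 2v_{n-2}-2(-1)^n-n+3.
\]
The right-hand side is at least $3$ for $n=2$, at least $6$ for $n=3$, and at least $2^{n-1}-n+5$ for $n\geq 4$. In each case it exceeds $4\kappa$.

Finally let $n_+=n-1$, so that $\kappa=0$. If $n=2$, then $\beta_2\geq 2v_1+5>2\beta_1$. If $n\geq 3$, then $X$ has Picard group $\ZZ$, so $X_+$ is ample and $X_-$ is finite. We then have
\[
\beta_n-\beta_{n-1}\geq v_{n-1}-1\geq v_2-1\geq 4v_0-3>v_0+1=\beta_0.
\]
Both inequalities contradict \eqref{eq:smith}.

\emph{Case 2: $n\geq 2$, $c\geq 3$ and all $d_i=2$.} Put $\delta_j=\beta_j-\beta_{j-1}=1+(-1)^j+2v_j'$. For two quadrics, \eqref{eq:rec} gives the value $j+3$ for even $j$ and $j+1$ for odd $j$, and these are lower bounds for $v'_j$. Applying \eqref{eq:rec} twice also gives $v'_{j+2}\geq v'_j+2$. Hence, for $j\geq 0$,
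\[
\delta_0\geq 8,\qquad \delta_j\geq\max(4,2j+2),\qquad \delta_{j+2}\geq\delta_j+4.
\]
As the degrees are even, $X_+$ and $X_-$ are cut out by the same $F_i$. If these are not all of the $F_i$, then $\beta(X^\sigma)\leq 2\beta_n'\leq\delta_n+2n+2$, so
\[
\beta(X)-\beta(X^\sigma)\geq\beta_{n-1}-2n-2\geq n^2-n+4>4\lceil n/2\rceil\geq 4\kappa.
\]
If they are all of the $F_i$, we claim that
\[
\beta_n-\beta_{n_+}=\sum_{n_+<j\leq n}\delta_j\geq\beta_{n_-}+4(n-n_+).
\]
This is clear if $X_-$ is empty. Otherwise $n_++n_-=n-1-c$, so the range of summation contains integers $s,s+1,\dots,s+n_-$ with $s\geq 2$ even. The claim follows from $\delta_{s+i}\geq\delta_i+4$. Since $\kappa<n-n_+$, it contradicts \eqref{eq:smith}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
We may assume that $k$ is algebraically closed and that $N=\ell$ is prime. By Minkowski's lemma, a matrix of finite order over $\ZZ_\ell$ which is trivial modulo $\ell$ is trivial if $\ell$ is odd, and has trivial square if $\ell=2$. By Theorem \ref{thm:known}, we need only consider $\ell=2$ and an involution $\sigma$. As $k$ does not have characteristic two, we can diagonalise $\sigma$ and choose equations which are eigenvectors. In positive characteristic, lift their non-zero coefficients to the Witt vectors. This lifts $(X,\sigma)$ to characteristic zero. Smooth and proper base change and the Lefschetz principle reduce us to Proposition \ref{prop:inv}.
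\end{proof}

\begin{remark}
The excluded types are true exceptions, already over $\CC$. Plane cubics and quartic curves in $\PP^3$ have linear automorphisms which are translations. For the other odd-dimensional intersections of two quadrics, see \cite[Thm.~1.6(1)]{CPZ}.
\end{remark}

\section{Level structure}\label{sec:level}

\subsection{The stack of smooth complete intersections}
Let $\mathrm{Hilb}_T$ be the Hilbert scheme over $\ZZ$ of smooth complete intersections of type $T$, and put $\cC_T=[\mathrm{PGL}_{n+c+1}\backslash\mathrm{Hilb}_T]$. This stack is smooth, separated and of finite type over $\ZZ$. It is Deligne--Mumford except precisely in characteristic $3$ for $T=(3;1)$, and in characteristic $2$ for $T=(2,2;n)$ with $n$ odd \cite[Thms.~1.6 and 1.7]{Ben}. For hypersurfaces its coarse space is affine \cite[\S3.1]{JL}. In that case any algebraic space which is finite over $\cC_T$ is finite over the coarse space, and so is an affine scheme. The same holds over $\ZZ[1/N]$.

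\begin{lemma}\label{lem:auts}
For every type $T$ there is a smooth complex complete intersection $X$ of type $T$ with $|\Lin(X)|\geq 2$. If $n\geq 2$, there is one with $|\Lin(X)|\geq 4$.
\end{lemma}

\begin{proof}
Let $s=\min(n,2)$. Take general equations in which $x_0,\dots,x_{s-1}$ occur only through their squares. It suffices to show that they define a smooth variety. The base locus of the equations of odd degree is $L=\{x_s=\dots=x_{n+c}=0\}$. If there are $c'$ such equations, their differentials at a point of $L$ form an arbitrary $c'\times(n+c+1-s)$ matrix. Its rank drops in codimension at least $n+2-s>\dim L$. By this and Bertini's theorem, these equations define a smooth variety. The equations of even degree have no base points, so Bertini's theorem applies again.
\end{proof}

\subsection{Level structure}
A \emph{level $N$ structure} on a family $f:X\to S$ over $\ZZ[1/N]$ is a trivialisation of $R^nf_*(\ZZ/N\ZZ)$. The resulting stack $\cC_T^{[N]}$ is a finite \'etale cover of $\cC_{T,\ZZ[1/N]}$.

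\begin{theorem}\label{thm:level}
Let $T$ be as in Theorem \ref{thm:faithful}. Then $\cC_T^{[N]}$ is an algebraic space if and only if $N\geq 2$. If $c=1$ and $N\geq 2$, it is a smooth affine scheme over $\ZZ[1/N]$.
\end{theorem}

\begin{proof}
The stack is smooth and Deligne--Mumford, so it is an algebraic space if and only if its geometric points have no non-trivial automorphisms. This holds for $N\geq 2$ by Theorem \ref{thm:faithful}, and fails for $N=1$ by Lemma \ref{lem:auts}. Affineness was explained above.
\end{proof}

\subsection{Cubic surfaces and intersections of two quadrics}\label{sec:special}
We recall two classical covers.

First let $T=(2,2;n)$ and $m=n+3$. Over $\ZZ[1/2]$, ordering the $m$ singular quadrics of the pencil defines an $S_m$-torsor $\cC'_T\to\cC_{T,\ZZ[1/2]}$. By simultaneous diagonalisation, $\cC'_T\to M_{0,m}$ is a gerbe under the finite \'etale group $\mu_2^m/\mu_2$. It has the section
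\begin{equation}\label{eq:section}
\sum_{i<m}x_i^2=x_m^2+\sum_{i<m}\lambda_ix_i^2=0,\qquad \lambda_1=0,\quad\lambda_2=1.
\end{equation}

Next let $T=(3;2)$, or $T=(2,2;n)$ with $n$ even. Put $W_T=W(E_6)$ or $W(D_{n+3})$ respectively. In characteristic zero, the classes of the finitely many linear subspaces of dimension $n/2$ span $\HH^n(X,\QQ_\ell(n/2))$, and the geometric monodromy group is $W_T$; see \cite[Exp.~XIX]{SGA7} and \cite[Ch.~3]{Reid}. So $\pi_1(\cC_{T,\QQ})$ acts on this cohomology through a finite quotient which contains $W_T$ and does not depend on $\ell$. The corresponding cover extends to an \'etale cover of $\cC_{T,\ZZ[1/\ell]}$ for every $\ell$. These extensions glue to a connected Galois cover
\begin{equation}\label{eq:marked}
\mathcal U_T\longrightarrow\cC_T
\end{equation}
over $\ZZ$, whose group contains $W_T$. By Theorem \ref{thm:known}, $\mathcal U_T$ is an algebraic space.

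\section{The fundamental group over the integers}\label{sec:pi1}

Let $\mathbb A_T$ be the affine space over $\ZZ$ of tuples $F=(F_1,\dots,F_c)$ of forms of degrees $d_i$ on $\PP^{n+c}$. Let $\Delta$ be the locus of tuples with a singular point, and put $U_T=\mathbb A_T\setminus\Delta$. The map $U_T\to\cC_T$ is smooth and surjective, with geometrically connected fibres.

Fix a finite group $G$ and a connected $G$-torsor over $\cC_T$. Its pull-back to $U_T$ is connected. The field of constants of this pull-back is unramified at every prime, because $U_T$ is smooth and surjective over $\ZZ$. By Minkowski's theorem that field is $\QQ$, so the monodromy map
\[
\pi_1(U_T(\CC))\longrightarrow G
\]
is surjective. The discriminant $\Delta_\CC$ is an irreducible hypersurface. Hence $G$ is generated by the conjugates of the image $t$ of a meridian, that is, of a small loop around $\Delta_\CC$.

\subsection{Ramification along the discriminant}

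\begin{lemma}\label{lem:abh}
Let $S$ be a smooth $\ZZ$-scheme and let $D\subset S$ be a prime divisor which is flat over $\ZZ$. Let $e$ be the ramification index along $D$ of a $G$-torsor over $S\setminus D$. If $D$ is smooth over $\ZZ$ at some point of characteristic $p$, then $p\nmid e$. If this holds for every prime $p$, then the torsor extends to $S$.
\end{lemma}

\begin{proof}
The generic point of $D$ has characteristic zero, so the torsor is tame along $D$. The first claim is then part of Abhyankar's lemma \cite[Exp.~XIII, Prop.~5.2]{SGA1}, applied to the local ring of $S$ at the given point. For the second we have $e=1$, and we apply purity of the branch locus.
\end{proof}

Call a complete intersection \emph{nodal} if it has exactly one singular point, and this is an ordinary quadratic point \cite[Exp.~XV, \S1.2]{SGA7}. Call a complex complete intersection \emph{cuspidal} if it has exactly one singular point, and this has type $A_2$. A family with smooth base is \emph{versal} at such a fibre if the Kodaira--Spencer map onto the Tjurina algebra of the singularity is surjective. These algebras have length at most two. So a family is versal as soon as the $1$-jet of a local equation can be varied freely. We use the following local descriptions.

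\begin{itemize}
\item[(N)] Consider a nodal fibre of dimension $\nu$ and characteristic $p$ in a versal family whose base is smooth over $\ZZ$. By \cite[Exp.~XV, 1.3.2]{SGA7}, if $\nu$ is odd or $p\neq 2$, the family has the \'etale local equation $q(w)+b$ with $q$ non-degenerate. Otherwise it has the equation $q(w)+z^2+az+b$. By versality, $b$, respectively $(a,b)$, is a smooth map on the base. The singular fibres lie over $b=0$, respectively $a^2=4b$.
\item[(C)] At a cuspidal fibre, a versal family has the local equation
\[
w_1^3+aw_1+b+w_2^2+\dots+w_{\nu+1}^2,
\]
where $(a,b)$ is a submersion. The singular fibres lie over $4a^3+27b^2=0$. The local fundamental group of the complement is generated by the two meridians in a line $a=\text{const}\neq0$. It is unchanged by a base change which preserves versality.
\end{itemize}
The image in $G$ of a local fundamental group is called the \emph{local monodromy group}.

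\begin{lemma}\label{lem:node}
Let $M$ be a smooth connected projective variety of dimension at least two, embedded in projective space over an algebraically closed field. For every $d\geq 2$, some hypersurface section of $M$ of degree $d$ has exactly one singular point, and this is an ordinary quadratic point.
\end{lemma}

\begin{proof}
This is standard (cf.~\cite[Exp.~XVII]{SGA7}). If $M$ is linear and $d=2$, take a cone. Otherwise fix a general $x\in M$ and consider the sections which are singular at $x$. The general one has an ordinary quadratic point at $x$. The system contains all multiples of products of two linear forms vanishing at $x$. So a singularity at $y\neq x$ imposes $\dim M+1$ conditions, unless $d=2$ and $x$ lies on the embedded tangent space at $y$. Such points $y$ lie in a proper closed subset, and they impose at least $\dim M$ conditions. Hence the general member is smooth away from $x$.
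\end{proof}

\begin{proposition}\label{prop:meridian}
If $n$ is odd, then $t=1$. If $n$ is even, then $t^2=1$.
\end{proposition}

\begin{proof}
The order $e$ of $t$ is the ramification index along $\Delta$. By Lemma \ref{lem:node}, there is a nodal complete intersection of type $T$ in every characteristic $p$. If $n$ is odd or $p\neq 2$, then (N) and Lemma \ref{lem:abh} give $p\nmid e$. If $n$ is even and $p=2$, make the base change $(a,b)=(u+v,uv)$ in (N). The new base is smooth over $\ZZ$, and $a^2-4b=(u-v)^2$. The ramification index along the smooth divisor $u=v$ is $e/\gcd(e,2)$, and this is odd by Lemma \ref{lem:abh}.
\end{proof}

\subsection{A degeneration}\label{sec:degen}
We shall use the following construction twice, so we set it up in some generality. Let $n\geq 2$ be even and let $d\geq 2$. Let $S$ be a connected scheme, smooth and surjective over $\ZZ$. Let $M\subset\PP^r_S$ be a family of smooth complete intersections of dimension $n+1$, possibly projective spaces or quadrics, such that $M\cap\{x_0=0\}$ is also smooth over $S$. Write $P_d$ for the affine space of forms of degree $d$. Suppose that we are given a $G$-torsor, not necessarily connected, over the open subset of $S\times P_d$ which parametrises smooth sections of $M$.

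Put $B_0=S\times P_{d-1}\times P_d$ and $B=B_0\times\mathbb A^1$. Write $A$ and $C$ for the universal forms of degrees $d-1$ and $d$, and $\epsilon$ for the last coordinate. We identify $B_0$ with $\{\epsilon=0\}$. Over $B$ we have the family
\[
X=M\cap\{x_0A+\epsilon C=0\},
\]
and over $B_0$ we have the families
\[
Y=M\cap\{A=0\},\qquad Z=Y\cap\{x_0=0\},\qquad W=Z\cap\{C=0\}.
\]
Let $D_Y,D_Z,D_W\subset B_0$ be the loci where these three are singular. The set $D_Z$ is irreducible, being the image of a vector bundle over $M\cap\{x_0=0\}$. Let $\Sigma\subset X$ be the closure of the set of singular points of fibres with $\epsilon\neq 0$, and let $D\subset B$ be its image, which is closed.

\begin{lemma}\label{lem:extend}
Every point of $\Sigma$ lying over $B_0$ is a singular point of a fibre of $Y$, $Z$ or $W$. The pulled-back torsor over $B\setminus(B_0\cup D)$ extends to $B\setminus D$.
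\end{lemma}

\begin{proof}
Let $y$ be a point of $X$ over $B_0$ which is not such a singular point. If $y\notin Z$, then $X\to B$ is smooth at $y$. If $y\in Z\setminus W$, then after dehomogenising, $u=x_0$ and $v=A/C$ have independent differentials on $M$ near $y$. The fibres of $uv+\epsilon=0$ are singular only where $\epsilon=0$. If $y\in W$, then $dx_0,dA,dC$ are independent near $y$, so $A\,dx_0+x_0\,dA+\epsilon\,dC$ vanishes only where $\epsilon=0$. In all cases $y\notin\Sigma$.

By Bertini's theorem, the smooth divisor $B_0\setminus D$ therefore has points in every characteristic. Now apply Lemma \ref{lem:abh}.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $B_0\setminus(D_Y\cup D_W)$ has a geometric point with $Z$ nodal in every positive characteristic, and a complex point with $Z$ cuspidal. Then there is a cuspidal section of degree $d$ of a complex fibre of $M$ whose local monodromy group in $S\times P_d$ is abelian.
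\end{proposition}

\begin{proof}
By Lemma \ref{lem:extend}, we can restrict the torsor to $B_0\setminus(D_Y\cup D_Z\cup D_W)$. The dimension $n-1$ of $Z$ is odd. So the first hypothesis, (N) and Lemma \ref{lem:abh} show that
\begin{equation}\label{eq:unram}
\text{the restricted torsor extends to } B_0\setminus(D_Y\cup D_W).
\end{equation}

The rest of the proof takes place over $\CC$. Let $o\in B_0$ be a point as in the second hypothesis, and let $y$ be the cusp. By Lemma \ref{lem:extend} and properness, all singular points of fibres near $o$ with $\epsilon\neq0$ are close to $y$. Since $W$ is smooth, $C(y)\neq 0$. Choose local coordinates $(z,w_1,\dots,w_n)$ on $M$ with $z=x_0$, and write
\[
A/C=f_0(w)+z\,k(z,w).
\]
All functions here depend holomorphically on the point of $B_0$. Since $Y$ is smooth at $y$ and $Z$ is not, $k$ is a unit. So $zf_0+z^2k$ has a non-degenerate critical point in the variable $z$. This point is $z=-uf_0$ with $u(y)=1/(2k(y))$, and the critical value is $-f_0^2$ times a unit. The Morse lemma with parameters puts $X$ in the form
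\begin{equation}\label{eq:normal}
\tilde z^2=f(w)^2-\epsilon,
\end{equation}
where $f$ is a unit times $f_0$. Thus $f$ is a versal unfolding of an $A_2$ singularity. After changing the coordinates $w$, we have
\[
f=w_1^3+aw_1+b+w_2^2+\dots+w_n^2,
\]
where $(a,b)$ is a submersion on $B_0$. We restrict to a surface through $o$ on which $a,b$ are coordinates.

For $\epsilon=s^2\neq0$, the singularities of \eqref{eq:normal} are the suspensions of those of $f=\pm s$. Take $s\geq 0$ and $\eta>0$ real and small, and put $a=-3(\eta/2)^{2/3}$. The critical values of $f$ are then $b\pm\eta$. So the $b$-disc meets $D$ in the points
\[
b_1=-\eta-s,\qquad b_2=-\eta+s,\qquad b_3=\eta-s,\qquad b_4=\eta+s.
\]
These are real, so the contractible set of $(\eta,s,b)$ with $\operatorname{Im}b>0$ can serve as a base point. For $s\neq 0,\eta$, let $g_i\in G$ be the monodromy along the loop which descends from the upper half plane to $b_i$ and goes once around it.

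When $s$ passes through $\eta$, the points $b_2$ and $b_3$ cross at a point where $D$ consists of two smooth transverse branches. The local fundamental group there is abelian. Hence the $g_i$ are the same for $s<\eta$ as for $s>\eta$, and
\[
g_2g_3=g_3g_2.
\]
When $s$ tends to $0$, a loop around both $b_1$ and $b_2$ moves within $B\setminus D$ to a small loop around $D_Z$ in $B_0$. By \eqref{eq:unram}, we get
\[
g_1g_2=1.
\]
Therefore $g_1$ commutes with $g_3$.

Finally, fix $s>0$ and let $\eta$ tend to $0$. Then $b_1$ and $b_3$ meet at $(a,b,\epsilon)=(0,-s,s^2)$. The fibre of $X$ there is cuspidal, and the family is versal with parameters $(a,b+s)$. By (C), the local monodromy group is generated by $g_1$ and $g_3$, so it is abelian.
\end{proof}

\subsection{The monodromy at a cusp}
We return to our torsor over $\cC_T$. We use the classical fact that a pencil of complex quadrics with Segre symbol $[2,1,\dots,1]$ has nodal base locus, and that one with symbol $[3,1,\dots,1]$ has cuspidal base locus.

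\begin{proposition}\label{prop:cusp}
Let $n$ be even and let $T\neq(3;2),(2,2;n)$. Then some cuspidal complete intersection of type $T$ has abelian local monodromy group.
\end{proposition}

\begin{proof}
\emph{Case 1: $T\neq(3;n)$.} Put $H=\{x_0=0\}$ and $d=d_1$. Let $S$ be the space of tuples $(F_2,\dots,F_c)$ whose zero scheme $M$ is smooth and meets $H$ transversally. If $c=1$, then $S=\Spec\ZZ$. We check the hypotheses of Proposition \ref{prop:key}.

We first find a nodal or cuspidal $Z=\{\bar A=\bar F_2=\dots=\bar F_c=0\}\subset H$ of multidegree $(d_1-1,d_2,\dots,d_c)$. Nodal ones exist in all characteristics by Lemma \ref{lem:node}. For a cuspidal one, first impose the linear equation, if there is one. The other degrees include an integer at least $3$, or two integers equal to $2$. Accordingly we can start with a cuspidal hypersurface (a general one with a prescribed tangent cone of corank one), or with a cuspidal intersection of two quadrics. Cut this with general hypersurfaces of the remaining degrees which pass through the cusp and are tangent to the kernel of its Hessian. The singularity remains of type $A_2$, and by Bertini's theorem no others appear.

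Let $y$ be the singular point of $Z$. Put
\[
A=\bar A+x_0A',\qquad F_i=\bar F_i+x_0F_i'+AF_i''\quad(2\leq i\leq c),
\]
with $A',F_i',F_i''$ general. We claim that $M$, $M\cap H$ and $Y$ are smooth. The variety $\{A=0\}\setminus H$ is smooth. The forms $F_i'$ and $F_i''$ have positive degree. So the $1$-jets of the $F_i$ vary freely outside $\{x_0=A=0\}$, and a dimension count gives smoothness there in any characteristic. Along $Z\setminus\{y\}$, smoothness follows from that of $Z$. At $y$, the differentials $dx_0,dA,d\bar F_2,\dots,d\bar F_c$ span a space of dimension $c$, and $dA\neq 0$. Each $dF_i$ is $d\bar F_i$ plus a general combination of $dx_0$ and $dA$. So the $dF_i$ form a basis of this space together with either $dx_0$ or $dA$. This proves the claim. Finally, $W$ is smooth for general $C$.

\emph{Case 2: $T=(3;n)$ with $n\geq 4$.} Now $Z$ is a quadric and cannot have a cusp, so we degenerate twice. Apply \S\ref{sec:degen} with $M=\PP^{n+1}_\ZZ$ and $d=3$. Let $B_1\subset B_0$ be the affine space on which $C$ does not involve $x_0$ and
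\[
A=x_0x_1+x_1^2+x_2x_3+\dots+x_nx_{n+1}.
\]
The quadrics $Y$, $Z$ and $Z\cap\{x_1=0\}$ are then smooth over $\ZZ$. By Lemma \ref{lem:extend}, we obtain a $G$-torsor over $B_1\setminus D_W$, which is the space of smooth cubic sections of $Z$.

We apply Proposition \ref{prop:key} to this torsor, with $Z$, $x_1$ and $n-2$ in place of $M$, $x_0$ and $n$. The quadric $Z\cap\{x_1=0\}$ has dimension $n-2\geq 2$. It has a nodal quadric section in every characteristic by Lemma \ref{lem:node}. It has a cuspidal one over $\CC$, since all smooth complex quadrics of a given dimension are equivalent. Adding $x_1$ times a general linear form to the equation of such a section gives a smooth section of $Z$. A general cubic meets the singular section transversally, away from its singular point. So the hypotheses hold, and we obtain $o\in B_1(\CC)$ at which $W$ is cuspidal and the local monodromy group of $B_1\setminus D_W$ is abelian.

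It remains to pass from $W$ to $X$. By Lemma \ref{lem:extend}, near $o$ and for $\epsilon\neq 0$, singular points of $X$ occur only near the cusp of $W$. There we can take local coordinates $(u,v,w)$ with $u=x_0$ and $v=A$. By the Morse lemma in the variables $u,v$, the equation $uv+\epsilon C$ becomes
\[
\tilde u\tilde v+\epsilon\,g(w),\qquad g(w)=C(0,0,w)+O(\epsilon).
\]
Here $g$ is a deformation over $B$ of the cusp of $W$, and it is already versal over $B_1$. Its discriminant is $D$. By (C), the local monodromy group of $B\setminus D$ at $o$ equals that of $B_1\setminus D_W$, so it is abelian. Arbitrarily close to $o$ there are points with $\epsilon\neq 0$ at which $g=0$ has a cusp. At such a point the cubic $X$ is cuspidal, the family over $B$ is versal, and the local monodromy group lies in this abelian group.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If one cuspidal complete intersection of type $T$ has abelian local monodromy group, then $G$ is generated by $t$.
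\end{proposition}

\begin{proof}
We work over $\CC$. We first show that the local monodromy group is abelian outside a subset of $\mathbb A_T$ of codimension at least three.

Since all $d_i\geq 2$, the $2$-jet of $F$ at a given point is arbitrary. So the tuples with a singular point at which $dF$ has rank at most $c-2$ have codimension at least $n+4$. At a singular point $x$ where the rank is $c-1$, let $\lambda_x$ be the relation among the $dF_i$. The Hessian of $\lambda_x\cdot F$ on $\ker dF$ is then an arbitrary quadratic form. The degenerate quadratic forms make up an irreducible hypersurface. Hence the tuples with such a point $x$ and degenerate Hessian form an irreducible set $K$ of codimension at least two.

By (C), the cuspidal tuples form a smooth subset of $K$ of codimension two in $\mathbb A_T$, which is open in the closure of $K$. This subset is therefore connected and dense in $K$. Along it the local monodromy group is locally constant up to conjugacy, so it is abelian everywhere.

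The remaining singular tuples have only ordinary quadratic points $x$. Each such point contributes a smooth branch of $\Delta$, with tangent hyperplane $\{F:\lambda_x\cdot F(x)=0\}$. Up to three distinct points impose independent conditions on forms of degree at least two. So the tuples with three or more such points have codimension at least three. At the others, $\Delta$ has normal crossings and the local fundamental group is abelian. This proves the assertion.

We now argue as in \cite{Fulton}. The torsor is defined over the complement of $\Delta$ in the projectivisation of $\mathbb A_T$. Let $\Pi$ be a general plane in this projective space. The curve $\Gamma=\Pi\cap\Delta$ is irreducible, and all local monodromy groups on $\Pi$ are abelian. By Zariski's hyperplane theorem, the torsor over $\Pi\setminus\Gamma$ is connected. Let $V\to\Pi$ be the normalisation of $\Pi$ in it, and let $\tilde\Gamma$ be the normalisation of $\Gamma$. Since $\dim V+\dim\tilde\Gamma>\dim\Pi$, the Fulton--Hansen theorem \cite{FH} shows that $V\times_\Pi\tilde\Gamma$ is connected.

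Let $(v,\gamma)$ be a point of this fibre product. The stabiliser of $v$ is the local monodromy group. As it is abelian, a meridian of the branch $\gamma$ defines an element $t(v,\gamma)$ of it, and not merely a conjugacy class. This element is locally constant in $(v,\gamma)$, and hence constant. But $t(gv,\gamma)=g\,t(v,\gamma)\,g^{-1}$ for $g\in G$. So $t$ is central. Its conjugates generate $G$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
If $n$ is odd, then $G=1$ by Proposition \ref{prop:meridian}. Let $n$ be even. By the Picard--Lefschetz formula, a meridian acts on $\HH^n$ as a reflection.

Suppose that $T\neq(3;2),(2,2;n)$. Propositions \ref{prop:meridian}, \ref{prop:cusp} and \ref{prop:cyclic} give $|G|\leq 2$. The determinant of $\HH^n(X,\QQ_\ell(n/2))$ defines a connected double cover of $\cC_{T,\ZZ[1/\ell]}$. This character is independent of $\ell$, by \cite[Lem.~3.2]{Saito} applied to $U_T$. So the covers for $\ell=2$ and $\ell=3$ glue, and $\pi_1(\cC_T)\cong\ZZ/2\ZZ$.

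In the two remaining cases it suffices, by \eqref{eq:marked}, to show that $|G|\leq|W_T|$. We give a family over the complement $\Omega$ of a divisor in a complex affine space with two properties. First, the image of $\pi_1(\Omega)$ in $\pi_1(\cC_{T,\CC})$ has index at most $|W_T|$. Second, a small loop around each boundary component maps to an even power of a meridian. Such loops normally generate $\pi_1(\Omega)$, and $t^2=1$, so this gives the bound.

For cubic surfaces, let $\Omega\subset\CC^4$ parametrise six points in general position in $\PP^2$, the first four being the standard frame. This is the moduli space of marked cubic surfaces, so it is finite \'etale of degree $|W(E_6)|$ over $\cC_{T,\CC}$. At a general boundary point, either exactly one triple is collinear or the six points lie on a smooth conic. The anticanonical model is then a nodal cubic, so the boundary loop maps to a power of a meridian. The power is even, because the loop acts trivially on $\HH^2$.

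For two quadrics, put $m=n+3$ and let $\Omega\subset\CC^m$ be the set of tuples of distinct numbers $\lambda_i$. Put $\varphi(\theta)=\prod(\theta-\lambda_i)$. On the space of polynomials $P(\theta)$ of degree less than $m$, consider the quadrics
\[
\sum_i\frac{P(\lambda_i)^2}{\varphi'(\lambda_i)}=\sum_i\frac{\lambda_iP(\lambda_i)^2}{\varphi'(\lambda_i)}=0.
\]
This defines a map from $\Omega$ to the stack $\cC'_{T,\CC}$ of \S\ref{sec:special}. The composite $\Omega\to M_{0,m}$ is smooth and surjective with connected fibres, hence surjective on fundamental groups. So the index is at most $2^{m-1}m!=|W(D_m)|$. The two forms are the sums of the residues of $P^2/\varphi$ and $\theta P^2/\varphi$ on $\CC$, so they depend polynomially on the coefficients of $\varphi$. The first is always non-degenerate, and the second is obtained from it by multiplication by $\theta$ on $\CC[\theta]/(\varphi)$. If $\varphi$ has one double root and its other roots are simple, the Segre symbol is thus $[2,1,\dots,1]$. A loop around $\lambda_i=\lambda_j$ is the square of a small loop near such a $\varphi$ in the space of monic polynomials. It therefore maps to an even power of a meridian.
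\end{proof}

\section{Uniformisation}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
We first construct the covers. In case (1) we use \eqref{eq:marked}. In case (2), a smooth affine cover over $\ZZ[1/3]$ is constructed in the proof of \cite[Thm.~1.2]{JL}. In case (3) we use \eqref{eq:section}. A section of a gerbe under a finite \'etale group is finite \'etale, so $M_{0,n+3}\to\cC_{T,\ZZ[1/2]}$ is a finite \'etale cover. In case (4) we use Theorem \ref{thm:level}. For hypersurfaces these covers are smooth affine schemes, as explained in \S\ref{sec:level}.

Conversely, a uniformisable stack is Deligne--Mumford. This forces the divisibility conditions in (2) and (3). Finally, let $T$ be as in (4), and suppose that $\cC_T$ is uniformisable over $\ZZ$. The automorphism group of a geometric point acts freely on its fibre in the uniformising cover, so it injects into $\pi_1(\cC_T)$. By Theorem \ref{thm:pi1}, every $\Lin(X)$ is then trivial if $n$ is odd, and has order at most two if $n$ is even. This contradicts Lemma \ref{lem:auts}.
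\end{proof}

\end{document}
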